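\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Zeros of harmonic Kac polynomials]{On the average number of zeros of harmonic Kac polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lundberg and Thomack proved that $p+\ol{q}$ has asymptotically $\frac12 n\log n$ zeros on average when $p$ and $q$ are independent complex Gaussian Kac polynomials of degree $n$. We give a short proof in which one reflection replaces the asymptotic analysis of the Kac--Rice integrand. It shows that, for every $n\ge1$, the average lies between $\frac n2\log(n+1)$ and $\frac n2\log(2n+1)+n$. Their estimates for the location of the zeros follow in a sharper form.
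\end{abstract}

\maketitle

\section{Introduction}

A harmonic polynomial is a map $H=p+\ol{q}$ of the complex plane, where $p$ and $q$ are polynomials of degrees $n\ge m$. The degrees do not determine how many zeros it has. Answering a question of Sheil-Small, Wilmshurst \cite{W} showed that there are at most $n^2$ when $m<n$, and that this bound is attained when $m=n-1$. Similar counting problems for rational harmonic maps arise in gravitational lensing \cite{KN}. Li and Wei \cite{LiWei} began the study of the average number of zeros when the coefficients are random. This note concerns equal degrees and i.i.d.\@ Gaussian coefficients.

\subsection{Zeros in the harmonic Kac ensemble}

Throughout, $n\ge1$ and
\[
H(z)=\sum_{j=0}^n A_jz^j+\ol{\sum_{j=0}^n B_jz^j},
\]
where the $A_j$ and $B_j$ are independent standard complex Gaussians, with density $\pi^{-1}e^{-|z|^2}$. We write $N_H(T)$ for the number of zeros of $H$ in a set $T$.

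The average of $N_H(T)$ depends on two moments of a probability distribution on the exponents $0,1,\dots,n$. For $s\in\RR$, let
\[
S(s)=\sum_{j=0}^n e^{2js},\qquad w_j(s)=\frac{e^{2js}}{S(s)}.
\]
Define the mean $\mu(s)$, the standard deviation $\sigma(s)$ and the root mean square $\tau(s)$ by
\[
\mu=\sum_{j=0}^n jw_j,\qquad
\sigma^2=\sum_{j=0}^n (j-\mu)^2w_j,\qquad
\tau^2=\sum_{j=0}^n j^2w_j=\mu^2+\sigma^2 .
\]
In this notation the case $m=n$ of Li and Wei's integral formula reads as follows. We prove it directly in Section \ref{sec:KR}.

\begin{thm}\label{thm:density}
In the coordinates $z=e^{s+i\theta}$, the expected counting measure of the zeros of $H$ is $\frac1{2\pi}\sigma(s)\tau(s)\,ds\,d\theta$. In particular, for $-\infty\le a<b\le\infty$,
\begin{equation}\label{eq:integral}
\EE N_H(\{e^a<|z|<e^b\})=\int_a^b\sigma\tau\,ds .
\end{equation}
\end{thm}

Thomack \cite{T} showed that $\EE N_H(\CC)$ has order $n\log n$ and conjectured that the ratio converges. Lundberg and Thomack \cite[Thm.~1.3]{LT} proved that the limit is $\frac12$. We obtain their theorem with explicit bounds.

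\begin{thm}\label{thm:main}
For every $n\ge1$,
\[
\frac n2\log(n+1)\;\le\;\EE N_H(\CC)\;\le\;\frac n2\log(2n+1)+n .
\]
Hence $\EE N_H(\CC)=\frac12n\log n+O(n)$, and in particular $\EE N_H(\CC)\sim\frac12n\log n$.
\end{thm}

In \cite{LT} the total is obtained by adding estimates for three regions. We argue in the opposite direction and deduce the radial distribution from the total.

\begin{thm}\label{thm:radial}
Uniformly for $1/n\le a\le1$,
\begin{equation}\label{eq:radial}
\begin{aligned}
\EE N_H(\{|z|\le e^a\})&=\tfrac n2\log(na)+O(n),\\
\EE N_H(\{|z|\ge e^a\})&=\tfrac n2\log(1/a)+O(n).
\end{aligned}
\end{equation}
Consequently, as $n\to\infty$,
\begin{align*}
\EE N_H\big(\{|z|^2\le 1+\tfrac{(\log n)^2}{n}\}\big)&=n\log\log n+O(n),\\
\EE N_H\big(\{1+\tfrac{(\log n)^2}{n}\le|z|^2\le1+\tfrac1{\log n}\}\big)&=\tfrac12n\log n-\tfrac32n\log\log n+O(n),\\
\EE N_H\big(\{|z|^2\ge1+\tfrac1{\log n}\}\big)&=\tfrac12n\log\log n+O(n).
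\end{align*}
\end{thm}

This contains the refined theorem \cite[Thm.~1.4]{LT}, which states that the first and third quantities are $O(n\log\log n)$ and that the second is asymptotic to $\frac12n\log n$.

\subsection{Comparison with earlier arguments}

The proof in \cite{LT}, the only earlier one known to us, derives the integrand by inverting the characteristic function of a Gaussian Hermitian form. It then divides the radial variable into eight intervals. Most of the work goes into controlling $\tau$, by a monotonicity argument inside the unit disk and a uniform asymptotic expansion outside it.

Our proof of Theorem \ref{thm:main} does not require knowing how $\tau$ behaves in any region. Replacing $\tau$ by $\mu$ changes the integral by at most $\int\sigma^2=n/2$. Replacing $\mu$ by the constant $n/2$ then changes nothing, because $\sigma$ is even and $\mu-n/2$ is odd. What remains is the integral of $\sigma$, which takes a few lines to estimate.

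Several ingredients are known. The use of the Kac--Rice formula for this problem is due to Li and Wei \cite{LiWei}. The closed form for $\sigma$ and the logarithmic growth of its integral are due to Kac \cite{Kac}, and we compute $\sigma$ by logarithmic differentiation, as Edelman and Kostlan do \cite[\S2.3]{EK}. The pointwise upper bounds in \eqref{eq:trivial} and \eqref{eq:sandwich} are variants of those in \cite{T,LT}. Splitting a square root so that one part integrates exactly is a device used by Thomack \cite{T} for fixed $m$. It is also used by Lu and Wang \cite{LW}, who showed that the average has order $n$ when $m=\alpha n$ with $0<\alpha<1$. The reflection comes from the familiar symmetry $z\mapsto1/z$ of analytic Kac polynomials. As noted in \cite{LT}, the harmonic ensemble lacks this symmetry. The step that we have not found in earlier work is to apply it nevertheless, to the product $\mu\sigma$.

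\subsection*{Outline of the paper}
Section \ref{sec:KR} derives Theorem \ref{thm:density} from the general Kac--Rice formula, which is the only result our main proofs quote. Theorems \ref{thm:main} and \ref{thm:radial} are proved in Section \ref{sec:main}. Section \ref{sec:concl} records two further consequences.

\section{Proof of Theorem \ref{thm:density} (the density of zeros)}\label{sec:KR}

We use the following standard form of the Kac--Rice formula \cite[Thm.~6.2 and Prop.~6.5]{AW}. Let $h:\RR^2\to\RR^2$ be a Gaussian field with smooth sample paths, and suppose that each $h(x)$ is nondegenerate, with density $\rho_x$. Then, for every Borel set $B$,
\begin{equation}\label{eq:KR}
\EE\,\#\{x\in B:h(x)=0\}=\int_B\EE\big(|\det Dh(x)|\;\big|\;h(x)=0\big)\,\rho_x(0)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Almost surely $H(0)\ne0$, so it suffices to apply \eqref{eq:KR} to $h(s,\theta)=H(e^{s+i\theta})$ on subsets of $\RR\times[0,2\pi)$. Fix $(s,\theta)$ and set
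\[
X_j=\frac{A_je^{ij\theta}+\ol{B_j}e^{-ij\theta}}{\sqrt2},\qquad
Y_j=i\,\frac{A_je^{ij\theta}-\ol{B_j}e^{-ij\theta}}{\sqrt2}.
\]
The map $(A_j,\ol{B_j})\mapsto(X_j,Y_j)$ is unitary, so all the $X_j$ and $Y_j$ are independent standard complex Gaussians. With subscripts $s,\theta$ denoting partial derivatives, we have
\[
h=\sqrt2\sum_j e^{js}X_j,\qquad
h_s-\mu h=\sqrt2\sum_j(j-\mu)e^{js}X_j,\qquad
h_\theta=\sqrt2\sum_j je^{js}Y_j .
\]
Since $\sum_j(j-\mu)e^{2js}=0$, these three complex Gaussians are independent. Their variances are $2S$, $2S\sigma^2$ and $2S\tau^2$.

It follows that $h$ has density $1/(2\pi S)$ at $0$. It also follows that, given $h=0$, the Jacobian $\det Dh=\im(\ol{h_s}\,h_\theta)$ has the law of $2S\sigma\tau\im(\ol{\xi}\eta)$, where $\xi,\eta$ are independent standard complex Gaussians. By rotation invariance of $\eta$,
\[
\EE|\im(\ol\xi\eta)|=\EE|\xi|\cdot\EE|\im\eta|=\frac{\sqrt\pi}{2}\cdot\frac1{\sqrt\pi}=\frac12 .
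\]
The integrand in \eqref{eq:KR} is therefore $S\sigma\tau/(2\pi S)=\sigma\tau/(2\pi)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:radial}}\label{sec:main}

Let $L=\int_\RR\sigma\,ds$. Theorem \ref{thm:main} follows by substituting the second proposition below into the first.

\begin{prop}\label{prop:reflect}
We have $\frac n2L\le\EE N_H(\CC)\le\frac n2L+\frac n2$.
\end{prop}

\begin{prop}\label{prop:length}
We have $\log(n+1)\le L\le1+\log(2n+1)$.
\end{prop}

\subsection{Preparatory identities}

The weights $w_j$ are supported in $[0,n]$, so
\begin{equation}\label{eq:trivial}
\sigma\le n/2,\qquad \tau\le n .
\end{equation}
Since $w_j(-s)=w_{n-j}(s)$, we have
\begin{equation}\label{eq:symmetry}
\mu(-s)=n-\mu(s),\qquad\sigma(-s)=\sigma(s).
\end{equation}
Differentiation gives $\mu=S'/(2S)$ and $\tau^2=S''/(4S)$, and hence $\mu'=2\sigma^2$. Summing the geometric series gives $S(s)=e^{ns}\sinh((n+1)s)/\sinh s$. Thus, for $s\ne0$,
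\begin{align}
2\mu&=n+(n+1)\coth((n+1)s)-\coth s,\label{eq:mu}\\
4\sigma^2&=\frac1{\sinh^2s}-\frac{(n+1)^2}{\sinh^2((n+1)s)}.\label{eq:sigma}
\end{align}
We also use the elementary facts that, for $a>0$,
\begin{equation}\label{eq:coth}
\int_a^\infty\frac{ds}{\sinh s}=\log\coth\frac a2,\qquad
\coth\frac a2=1+\frac{2}{e^a-1}\le1+\frac2a .
\end{equation}

\subsection{Proofs of Propositions \ref{prop:reflect} and \ref{prop:length}}

\begin{proof}[Proof of Proposition \ref{prop:reflect}]
From $\tau^2=\mu^2+\sigma^2$ we get $\mu\le\tau\le\mu+\sigma$. By Theorem \ref{thm:density},
\[
\int_\RR\mu\sigma\,ds\;\le\;\EE N_H(\CC)\;\le\;\int_\RR\mu\sigma\,ds+\int_\RR\sigma^2\,ds .
\]
By \eqref{eq:symmetry}, the substitution $s\mapsto-s$ turns $\int\mu\sigma$ into $\int(n-\mu)\sigma$. These two equal integrals add up to $nL$, so each is $nL/2$. Finally, $\mu$ runs from $0$ at $-\infty$ to $n$ at $+\infty$, so $\int\sigma^2=\frac12\int\mu'=n/2$.
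\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}]
Since $\sigma$ is even, $L=\int_0^\infty2\sigma\,ds$. For $u\ge v\ge0$ we have $u-v\le\sqrt{u^2-v^2}\le u$, so \eqref{eq:sigma} gives
\begin{equation}\label{eq:sandwich}
\frac1{\sinh s}-\frac{n+1}{\sinh((n+1)s)}\;\le\;2\sigma(s)\;\le\;\frac1{\sinh s}\qquad(s>0).
\end{equation}
Integrating the lower bound over $(\e,\infty)$ by means of \eqref{eq:coth}, we find
\[
L\ge\lim_{\e\to0^+}\log\frac{\coth(\e/2)}{\coth((n+1)\e/2)}=\log(n+1).
\]
Using $2\sigma\le n$ on $(0,1/n)$ and the upper bound in \eqref{eq:sandwich} on $(1/n,\infty)$, we find
\[
L\le1+\log\coth\frac1{2n}\le1+\log(2n+1).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:radial}}

By Theorem \ref{thm:density}, any fixed circle almost surely contains no zero, so boundaries may be ignored. For $s>0$, \eqref{eq:mu} and \eqref{eq:coth} give
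\begin{equation}\label{eq:muinside}
2\mu(-s)=(\coth s-1)-(n+1)\big(\coth((n+1)s)-1\big)\le\coth s-1\le\frac1s .
\end{equation}
Also $2\sigma(-s)\le1/s$ by \eqref{eq:sandwich}, and so $\tau(-s)\le\mu(-s)+\sigma(-s)\le1/s$. Together with \eqref{eq:trivial} and \eqref{eq:sandwich}, this shows that for $s>0$
\[
(\sigma\tau)(-s)\le\frac12\min\Big(n^2,\frac1{s^2}\Big),\qquad
(\sigma\tau)(s)\le\frac n2\min\Big(n,\frac1{\sinh s}\Big).
\]
The first bound has integral $n$ over $(0,\infty)$. Hence, for $1/n\le a\le1$, formula \eqref{eq:integral} yields
\begin{align*}
\EE N_H(\{|z|\le e^a\})&\le n+\frac n2+\frac n2\int_{1/n}^a\frac{ds}{s}=\frac n2\log(na)+\frac{3n}2,\\
\EE N_H(\{|z|\ge e^a\})&\le\frac n2\log\coth\frac a2\le\frac n2\log\frac1a+\frac n2\log3 .
\end{align*}
The right sides add up to $\frac n2\log n+O(n)$. By Theorem \ref{thm:main}, the left sides add up to at least $\frac n2\log n$. Each inequality is therefore an equality up to $O(n)$, with an absolute constant, which proves \eqref{eq:radial}.

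Now take $a_1=\frac12\log\big(1+\frac{(\log n)^2}{n}\big)$ and $a_2=\frac12\log\big(1+\frac1{\log n}\big)$. For large $n$ we have $1/n\le a_1<a_2\le1$, and
\[
\log(na_1)=2\log\log n+O(1),\qquad\log(1/a_2)=\log\log n+O(1).
\]
So \eqref{eq:radial} gives the estimates for the inner and outer regions. Subtracting both from the total gives the estimate for the middle annulus.\qed

\section{Concluding Remarks}\label{sec:concl}

\subsection*{Regions away from the unit circle}
With $r=|z|=e^s$, the density of zeros with respect to area is $\sigma\tau/(2\pi r^2)$. Let $n\to\infty$ with $r$ fixed. By \eqref{eq:mu} and \eqref{eq:sigma}, $\sigma\to r/|1-r^2|$ for $r\ne1$, while $\mu\to r^2/(1-r^2)$ for $r<1$ and $\tau/n\to1$ for $r>1$. Each of these quantities is bounded by its limit, by \eqref{eq:sandwich}, \eqref{eq:muinside} and \eqref{eq:trivial} respectively. For open sets $V$ and $U$ with closures in $\{|z|<1\}$ and $\{|z|>1\}$, dominated convergence gives
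\[
\EE N_H(V)\to\frac1{2\pi}\int_V\frac{\sqrt{1+r^2}}{(1-r^2)^2}\,dA,\qquad
\frac{\EE N_H(U)}{n}\to\frac1{2\pi}\int_U\frac{dA}{r(r^2-1)} .
\]
This recovers \cite[Thm.~1.5]{LT}.

\subsection*{Real zeros and other ensembles}
Suppose that $A_j$ and $B_j$ have variance $\alpha_j>0$, where $\alpha_j=\alpha_{n-j}$. The proofs of Theorem \ref{thm:density} and Proposition \ref{prop:reflect} go through with $\alpha_je^{2js}$ in place of $e^{2js}$. Let $K_n$ be the expected number of real zeros of a real polynomial with independent centered Gaussian coefficients of variances $\alpha_0,\dots,\alpha_n$. In the coordinate $x=\pm e^s$ these zeros have density $\sigma(s)/\pi$ on each half-line \cite[Thm.~3.1]{EK}, so $K_n=2L/\pi$. Proposition \ref{prop:reflect} becomes
\[
\frac\pi4\,nK_n\;\le\;\EE N_H(\CC)\;\le\;\frac\pi4\,nK_n+\frac n2 .
\]
This explains the constant in Theorem \ref{thm:main}: it is $\frac\pi4$ times the constant in Kac's law $K_n\sim\frac2\pi\log n$. For $\alpha_j=\binom nj$ one has $K_n=\sqrt n$ \cite[\S3.1.2]{EK}. The same inequality then gives Li and Wei's asymptotic $\frac\pi4n^{3/2}$ for the Kostlan ensemble \cite{LiWei}, with an error of at most $n/2$.

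\end{document}
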